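\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ptau}{{}^p\tau}
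\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\pD}{{}^pD}

\title[Multiplicativity in arbitrary degree]{Multiplicativity of the perverse filtration for $\SL_n$ in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the canonical $\SL_n$ Hitchin system without assuming that rank and degree are coprime. The perverse filtration on the ordinary cohomology of the moduli space is multiplicative when their greatest common divisor is at most two. In every degree, it is multiplicative modulo the square of the kernel of the map to intersection cohomology. Except in genus two and rank three, we also find the optimal range in which multiplicativity holds over all open subsets of the Hitchin base. With the same possible exception, cup product is compatible with perverse truncation if and only if the greatest common divisor is at most two.
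\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The \texorpdfstring{$P=W$}{P=W} conjecture and cup product}

Fix a smooth projective complex curve $\Sigma$ of genus $g\geq2$, an integer $n\geq2$, and a line bundle $L$ on $\Sigma$. Write $M$ for the coarse moduli space of semistable Higgs bundles of rank $n$ with determinant $L$ and trace-free Higgs field. The Hitchin map
\[
h:M\longrightarrow B=\bigoplus_{i=2}^nH^0(\Sigma,K_\Sigma^{\otimes i})
\]
is projective, and $\dim M=2d$, where $d=\dim B=(n^2-1)(g-1)$. We use rational coefficients. For a constructible complex $N$ on $B$ and a subset $V\subset B$ open in the classical topology, put
\[
\tau_kN=\ptau_{\leq k+d}N,\qquad \tau_{>k}N=\ptau_{>k+d}N,\qquad
P_kH^a(V,N)=\operatorname{Im}\{H^a(V,\tau_kN)\to H^a(V,N)\}.
\]
The complex $K=Rh_*\Q_M$ gives the perverse filtration on the cohomology of $M_V=h^{-1}(V)$. The complex $Rh_*\sI$, where $\sI=\mathrm{IC}_M[-2d]$, gives the perverse filtration on $IH^*(M)$.

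Suppose first that $n$ and $\deg L$ are coprime, so that $M$ is smooth. The $P=W$ conjecture of de Cataldo--Hausel--Migliorini \cite{dCHM} identifies $P_\bullet$ with the weight filtration of a character variety, and so predicts that $P_i\cup P_j\subseteq P_{i+j}$. For $\GL_n$ the conjecture was proved in \cite{MS24,HMMS,MSY}. For $\SL_n$, multiplicativity is the main theorem of Wen \cite{Wen}, and Larsen \cite{Lar} treated compactified Prym fibrations. The preprint \cite{OAI} proves $P=W$ for $\SL_n$ in the remaining coprime cases, and Su \cite{Su} proves it for reductive groups on punctured curves with generic monodromy.

The result closest to ours is due to Wang--Wang--Yu \cite{WWY}. For Ng\^o fibrations with \emph{rationally smooth} total space, they show that cup product is compatible with perverse truncation. This means that, for all $i,j$, it admits a factorization
\begin{equation}\label{eq:sheaf}
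\tau_iK\otimes\tau_jK\longrightarrow\tau_{i+j}K\longrightarrow K .
\end{equation}

\subsection{The \texorpdfstring{$\SL_n$}{SLn} Hitchin system in arbitrary degree}

We now allow any $L$, and put
\[
m=\gcd(n,\deg L),\qquad n_0=n/m,\qquad I^a=\ker\{H^a(M)\to IH^a(M)\}.
\]
For $m>1$ the space $M$ is not rationally smooth, so the results above do not apply. The decomposition theorem is not available for $K$, and the ideal $I^*$ can be nonzero. This already happens for $n=2$, $L=\mathcal O_\Sigma$ and $g>3$ \cite[Theorem~1.1]{Mau}.

\begin{theorem}[Theorem~\ref{thm:global}]\label{intro:global}
Let $n\geq2$, and let $L$ be any line bundle on $\Sigma$.
\begin{enumerate}
\item[(i)] If $\gcd(n,\deg L)\leq2$, the perverse filtration is multiplicative:
\[
P_iH^a(M)\cup P_jH^b(M)\subseteq P_{i+j}H^{a+b}(M).
\]
\item[(ii)] In every degree,
\begin{align*}
P_iH^a(M)\cup P_jH^b(M)&\subseteq P_{i+j}H^{a+b}(M)+I^a\cup I^b,\\
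P_iH^a(M)\cup P_jIH^b(M)&\subseteq P_{i+j}IH^{a+b}(M).
\end{align*}
\end{enumerate}
\end{theorem}

The case $m=1$ is \cite[Theorem~1.1]{Wen}. For $\SL_2$, part (i) removes the hypothesis on the degree altogether.

The second theorem describes what survives of \eqref{eq:sheaf}. Set $c=\infty$ if $m\leq2$, and
\begin{equation}\label{eq:c}
c=(2g-2)\,n_0^2\,(2m-3)-2\qquad\text{if }m\geq3.
\end{equation}

\begin{theorem}[Theorems~\ref{thm:local} and~\ref{thm:sharp}]\label{intro:local}
\leavevmode
\begin{enumerate}
\item[(i)] If $m\leq2$, then \eqref{eq:sheaf} holds. For every $m$ and every open $V\subset B$,
\begin{equation}\label{eq:range}
P_iH^a(M_V)\cup P_jH^b(M_V)\subseteq P_{\max(i+j,\;a+b-c)}H^{a+b}(M_V).
\end{equation}
\item[(ii)] If $m\geq3$ and $(g,n)\neq(2,3)$, there is an open $V\subset B$ for which \eqref{eq:range} becomes false when $c$ is replaced by $c+1$.
\end{enumerate}
In particular, for $(g,n)\neq(2,3)$, cup product is compatible with perverse truncation if and only if $\gcd(n,\deg L)\leq2$.
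\end{theorem}

We leave two questions open. For $m\geq3$, we do not know whether the term $I^a\cup I^b$ can be dropped from Theorem~\ref{intro:global}(ii). It can be dropped when $(a-i)+(b-j)\leq c$, by \eqref{eq:range}, and Theorem~\ref{intro:local}(ii) rules out a general proof that is local over $B$. We also do not decide whether $c$ is optimal for $(g,n)=(2,3)$.

\subsection{Prym actions and weights}

We start from the method of \cite{WWY}. They regard perverse truncations as filtered modules over the homology algebra of the acting group scheme. They then combine Ng\^o's freeness theorem \cite{Ngo} with relative hard Lefschetz and $\delta$-regularity to show that the obstructions to a filtered lift vanish. Section~\ref{sec:modules} proves a version of this argument for equivariant Hodge modules and their extensions. The freeness and the cohomological bound for intersection complexes that enter it go back to Maulik--Shen \cite{MS23}; see also \cite{dCFFM}.

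The new work is the passage from pure complexes to the mixed complex $\Q_M$. Globally, weight truncations reduce multiplication by a class of top weight to its action on pure complexes. This leaves only the products of two classes in $I^*$. Where Higgs bundles have at most two stable summands, the strictly semistable locus is rationally smooth, and these products vanish. On that locus we also show that the cone of $\Q_M\to\sI$ is pure, which leads to \eqref{eq:sheaf}. At a Higgs bundle with three summands, branches of the singular locus meet in smaller codimension than expected. We construct two classes of degree three on these branches whose product violates \eqref{eq:sheaf}.

\subsection{Organization of the paper}

Section~\ref{sec:modules} collects the geometry of $M$ and proves the lifting criterion for filtered modules. Section~\ref{sec:local} proves Theorem~\ref{intro:local}, and Section~\ref{sec:global} proves Theorem~\ref{intro:global}.

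\section{Prym actions and filtered modules}\label{sec:modules}

\subsection{Higgs moduli and the Prym group scheme}\label{subsec:geometry}

A point of $M$ is a polystable Higgs bundle $E=\bigoplus E_i^{\oplus m_i}$. The $E_i$ are stable and pairwise nonisomorphic, and their ranks $n_i$ are multiples of $n_0$. We stratify $M$ by the multiset $\{(n_i,m_i)\}$. The stable locus is the dense stratum, and $Z$ denotes its complement. Write $M_t=h^{-1}(t)$ for $t\in B$, and put $d_r=r^2(g-1)+1$.

\begin{lemma}\label{lem:half}
Every stratum $S$ is smooth, and $\dim(S\cap M_t)\leq\frac12\dim S$ for all $t$.
\end{lemma}

\begin{proof}
The moduli space of stable $\GL_r$-Higgs bundles is smooth of dimension $2d_r$. Its Hitchin base has dimension $d_r$, and its Hitchin fibers have dimension at most $d_r$ \cite{Lau}. Ordering the summands gives a finite \'etale cover of $S$. This cover is open in a fiber of the smooth map $(\det,\operatorname{tr})$ on a product of such spaces. Thus $S$ is smooth of dimension $2(\sum d_{n_i}-g)$.

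The characteristic polynomial $t$ has finitely many factorizations. The Jacobian of $\Sigma$ acts on each corresponding product of Hitchin fibers, and it acts transitively on the possible determinants. Hence $\dim(S\cap M_t)\leq\sum d_{n_i}-g$.
\end{proof}

We use the following local description; see \cite[Sections~5 and~7]{Dav}. \'Etale locally at $E$, and compatibly with good moduli spaces, the stack of semistable $\GL_n$-Higgs bundles is $[\mu^{-1}(0)/\operatorname{Aut}E]$. Here $\mu$ is the quadratic moment map on $\operatorname{Ext}^1(E,E)$, and
\[
\dim\operatorname{Ext}^1(E_i,E_j)=(2g-2)n_in_j+2\delta_{ij}.
\]
Fixing determinant and trace affects only the smooth factor $\operatorname{Ext}^1(E,E)^{\operatorname{Aut}E}$. Along each stratum, the stratified space $M$ is therefore locally the product of the stratum with a cone carrying a contracting $\CC^*$-action. In particular, the degree-$k$ stalks of $\sI$ are pure of weight $k$.

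At $E=E_1\oplus E_2$ with $E_1\not\simeq E_2$, the cone is
\[
\sN_e=\{(u,u')\in\CC^e\times(\CC^e)^*:\langle u,u'\rangle=0\}/\!/\CC^*,\qquad e=(2g-2)n_1n_2 .
\]
This is the minimal nilpotent orbit closure of $\mathfrak{sl}_e$, of dimension $2e-2$. The semismall resolution $T^*\mathbb P^{e-1}\to\sN_e$ gives
\begin{equation}\label{eq:cone}
IH^*(\sN_e)=H^{<2e-2}(\sN_e\smallsetminus0)=\Q[\xi]/(\xi^{e-1}),
\end{equation}
where $\xi$ is the Chern class of the $\CC^*$-torsor over $\sN_e\smallsetminus0$.

Let $\pi:\sP\to B$ be the identity component of the Prym group scheme of the spectral curves. It is smooth and commutative of relative dimension $d$, and does not depend on $L$. It acts on $M$ by tensor product and preserves the strata. Let $\alpha(t)$ be the dimension of the maximal abelian quotient of $\sP_t$. By \cite[Theorem~A]{dCFFM}, applied to $\GL_n$ and $\SL_n$, the action has affine stabilizers and $\sP$ is $\delta$-regular:
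\begin{equation}\label{eq:delta}
\dim\{t\in B:\alpha(t)\leq s\}\leq s\qquad\text{for all }s\geq0.
\end{equation}
The rest of this section remains valid over any Zariski open subset of $B$.

\subsection{Equivariant complexes and weights}

We use mixed Hodge modules on stacks \cite{Sai,Tub}. Weights, stalks and perverse cohomology of a complex on $[M/\sP]$ refer to its pullback to $M$. We call a bounded complex of mixed Hodge modules on $[M/\sP]$ \emph{admissible} if its cohomology sheaves are locally constant on the strata. Since the stratification is locally a product, admissibility is preserved by duality, perverse truncation and perverse subquotients.

Upper bounds on weights can be tested on stalks, and lower bounds on costalks. Both can be tested on perverse cohomology. Since $[M/\sP]$ has affine stabilizers, \cite[Subsection~3.3]{Tub} gives
\begin{equation}\label{eq:orth}
\operatorname{Hom}_{[M/\sP]}(\sF,\sG)=0\quad\text{if $\sF$ has weights $\leq w$ and $\sG$ has weights $>w$.}
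\end{equation}
Hence a pure admissible complex is the direct sum of its shifted perverse cohomology objects on $[M/\sP]$.

Define an admissible complex $\sJ$, supported on $Z$, by the triangle
\begin{equation}\label{eq:J}
\sJ\longrightarrow\Q_M\longrightarrow\sI\longrightarrow\sJ[1].
\end{equation}
The stalk cohomology of $\sJ[1]$ is a quotient of that of $\sI$. Thus $\sJ$ has weights $\leq-1$.

\begin{lemma}\label{lem:trunc}
If $\sF$ is admissible of weights $\leq w$, there is a triangle $\sF'\to\sF\to\sC$ of admissible complexes in which $\sF'$ has weights $\leq w-1$ and $\sC$ is pure of weight $w$.
\end{lemma}

\begin{proof}
Put $\sC_q=(\gr^W_{q+w}\pH^q\sF)[-q]$. The natural map $\ptau_{\leq q}\sF\to\sC_q$ extends to $\sF$ by \eqref{eq:orth}, since $(\ptau_{>q}\sF)[-1]$ has weights $\leq w-1$. Let $\sF'$ be the fiber of $\sF\to\sC=\bigoplus_q\sC_q$. Then $\pH^q\sF'=W_{q+w-1}\pH^q\sF$.
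\end{proof}

\subsection{Filtered modules}

The formalism of this subsection follows \cite[Section~3]{WWY}. We forget Hodge structures and work in the stable $\infty$-category $D(B)$ of complexes of sheaves on $B$. The group law makes $\Lambda=R\pi_!\Q[2d]$ an algebra, with stalk cohomology $H_*(\sP_t)=\bigwedge H_1(\sP_t)$ in nonpositive degrees.

Pullback along the smooth atlas $B\to[B/\sP]$ has a left adjoint, and the associated monad is $\Lambda\otimes-$. So $Rh_*\sF$ is functorially a $\Lambda$-module for admissible $\sF$. On stalks, this is the cap product of \cite[Section~7.4]{Ngo}. Tensor products are modules through the diagonal $\Lambda\to\Lambda\otimes\Lambda$. The cup product $Rh_*\sF\otimes Rh_*\sG\to Rh_*(\sF\otimes\sG)$ is $\Lambda$-linear, because it is defined on $[B/\sP]$.

A filtered object is a sequence $\cdots\to N_r\to N_{r+1}\to\cdots$ in $D(B)$. For Day convolution, the colimit and associated graded functors are symmetric monoidal. The ordinary truncations $\Lambda_r=\tau^{\mathrm{ord}}_{\leq r}\Lambda$ form a filtered algebra $\Lambda_\bullet$. For a constructible $\Lambda$-module $N$, the perverse truncations $\ptau_{\leq r}N$ form a $\Lambda_\bullet$-module.

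To see this, extend the perverse $t$-structure to $D(B)$ by gluing along a fixed adapted stratification. Sequences with $N_r\in D^{\leq r}$ form a monoidal category. It acts on the category of sequences with $N_r\in\pD^{\leq r}$, since $D^{\leq0}\otimes\pD^{\leq0}\subset\pD^{\leq0}$. The two truncation towers are right adjoint to the colimit functors on these categories, so they preserve algebras and modules \cite[Section~7.3.2]{Lur}. By the K\"unneth formula, the diagonal also induces an algebra map $\Lambda_\bullet\to\Lambda_\bullet\otimes\Lambda_\bullet$.

By a \emph{filtered module} we mean a $\Lambda_\bullet$-module $N_\bullet$ with bounded constructible terms, zero for $r\ll0$ and constant for $r\gg0$. We denote its colimit by $N$. Let $\omega_\bullet$ be the sequence equal to the dualizing complex $\omega_B$ for $r\geq0$ and to zero for $r<0$. The dual $\DD N_\bullet=\mathcal Hom(N_\bullet,\omega_\bullet)$ is a right $\Lambda_\bullet$-module with terms $\DD(N/N_{-r-1})$. Verdier duality on graded pieces gives $\DD\DD N_\bullet=N_\bullet$.

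For $t\in B$, put
\[
N_\bullet(t)=\bigoplus_{r,k}H^k(\gr_rN_\bullet)_t .
\]
The $(r,k)$ summand has \emph{level} $r$, \emph{degree} $k$ and \emph{slope} $k-2r$. The action of $H_1(\sP_t)$ lowers level and degree by one, so it raises slope by one. Choose a splitting $H_1(\sP_t)=T_t\oplus A_t$, where $T_t$ comes from the maximal connected affine subgroup. Then $\dim A_t=2\alpha(t)$.

\begin{definition}
A filtered module $N_\bullet$ has \emph{slope $\leq w$} if every $N_\bullet(t)$ is concentrated in slopes $\leq w$. It has \emph{coslope $\geq w$} if it is a finite iterated extension of filtered modules $N'_\bullet$ such that every $(\DD N'_\bullet)(t)$ is free over $\bigwedge A_t$ on generators of slope $\leq-2\alpha(t)-w$.
\end{definition}

Both conditions are preserved by extensions, and upper bounds on slopes add under tensor product. Replacing $N_\bullet$ by $N_{\bullet-s}[-q]$ adds $q-2s$ to both bounds.

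\subsection{Slope estimates}

\begin{lemma}\label{lem:slope}
Let $\sG$ be admissible, perverse and pure. Then $N_\bullet=\ptau_{\leq\bullet}Rh_*\sG$ has slope $\leq0$ and coslope $\geq0$.
\end{lemma}

\begin{proof}
Fix $t$ and write $\alpha=\alpha(t)$. We show that $N_\bullet(t)$ is free over $\bigwedge A_t$ on generators of slope $\leq-2\alpha$. The slope bound follows at once. So does the coslope bound, since $\DD N_\bullet=\ptau_{\leq\bullet}Rh_*\DD\sG$, with the same action of $H_1(\sP_t)$ up to sign.

By the decomposition theorem, $N_\bullet(t)$ is the associated graded of the perverse filtration on $H^*(M_t,\sG)$. On a stratum $S$, the stalks of $\sG$ lie in degrees $\leq-\dim S$. Lemma~\ref{lem:half} therefore gives
\begin{equation}\label{eq:top}
H^k(M_t,\sG)=0\qquad\text{for }k>0.
\end{equation}

Let $\eta\in H^2(M_t)$ be an ample class. Each connected component of $M_t$ contains a closed $\sP_t$-orbit. As stabilizers are affine, this orbit is an abelian variety whose first homology is $A_t$, and $\eta$ polarizes it. So the pairing $(\gamma,\gamma')\mapsto\gamma\gamma'\eta\in H^0(M_t)$ is nondegenerate on $A_t$ over every component. For a basis $\gamma_1,\dots,\gamma_{2\alpha}$ of $A_t$, we can thus choose $e_j\in H^1(M_t)$ with $\gamma_ie_j=\delta_{ij}$.

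The class $e_j$ extends over a neighborhood of $t$, where it defines a map $Rh_*\sG\to Rh_*\sG[1]$. It therefore induces an operator on $N_\bullet(t)$ raising level and degree by one. The $\gamma_i$ act as derivations, so the operators $\gamma_i,e_j$ satisfy the Clifford relations. Hence $N_\bullet(t)$ is free over $\bigwedge A_t$ on the common kernel of the $e_j$.

Fix $p=k-r$, and let $G_p(y)$ count the generators with this value of $p$ by their level. Relative hard Lefschetz shows that $(1+y^{-1})^{2\alpha}G_p(y)$ is invariant under $y\mapsto y^{-1}$. If a generator of level $r$ occurs, then so does one of level $2\alpha-r$, and the latter has degree $2\alpha-r+p$. By \eqref{eq:top}, we get $k-2r=p-r\leq-2\alpha$.
\end{proof}

\subsection{Lifting morphisms}

\begin{proposition}\label{prop:lift}
Suppose that $N_\bullet$ has slope $\leq w+1$ and $N'_\bullet$ has coslope $\geq w$. Then every $\Lambda$-linear map $N\to N'$ lifts to a map of filtered modules $N_\bullet\to N'_\bullet$.
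\end{proposition}

\begin{proof}
Put $G_\bullet=\DD N'_\bullet$ and $\sQ_\bullet=G_\bullet\otimes_{\Lambda_\bullet}N_\bullet$, with colimit $\sQ=\DD N'\otimes_\Lambda N$. By biduality and adjunction, $\Lambda$-linear maps $N\to N'$ correspond to maps $\sQ\to\omega_B$. Filtered maps correspond to maps $\sQ_\bullet\to\omega_\bullet$, that is, to maps $\sQ/\sQ_{-1}\to\omega_B$. It is thus enough to prove that
\[
\operatorname{Hom}(\sQ_{-1},\omega_B)=H^0_c(B,\sQ_{-1})^\vee=0 .
\]
This vanishing is preserved by extensions in $N'_\bullet$. So we may assume that $G_\bullet(t)$ is free over $\bigwedge A_t$ on generators of slope $\leq-2\alpha(t)-w$.

There is a spectral sequence from $\operatorname{Tor}^{H_*(\sP_t)}(G_\bullet(t),N_\bullet(t))$ to $\sQ_\bullet(t)$. By freeness, these Tor groups are computed by the Koszul complex
\[
\bigl(G_\bullet(t)\otimes_{\bigwedge A_t}N_\bullet(t)\bigr)\otimes\operatorname{Sym}T_t .
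\]
Here $T_t$ has level $-1$ and total degree $-2$, hence slope zero. So $\sQ_\bullet(t)$ has slopes $\leq1-2\alpha(t)$. For $r\leq-1$, the stalk $(\gr_r\sQ_\bullet)_t$ therefore lies in degrees $\leq-1-2\alpha(t)$.

The bar construction and $\Lambda_r\in D^{\leq r}$ give a constant $C$ with $\sQ_r\in D^{\leq r+C}$ for all $r$. In each degree, the cohomology of $\sQ_{-1}$ is thus computed by finitely many graded pieces, and $(\sQ_{-1})_t$ also lies in degrees $\leq-1-2\alpha(t)$. By \eqref{eq:delta}, the sheaf $\mathcal H^k(\sQ_{-1})$ is supported on a subvariety of real dimension $\leq-1-k$. Hence $H^p_c(B,\mathcal H^k(\sQ_{-1}))=0$ for $p+k\geq0$, and $H^0_c(B,\sQ_{-1})=0$.
\end{proof}

\begin{corollary}\label{cor:pure}
Let $\sG$ be a pure admissible complex. Then cup product $\tau_iK\otimes\tau_jRh_*\sG\to Rh_*\sG$ factors through $\tau_{i+j}Rh_*\sG$.
\end{corollary}

\begin{proof}
We may assume that $\sG$ is perverse. The weights of $\sJ\otimes\sG$ are smaller than the weight of $\sG$. By \eqref{eq:orth} and \eqref{eq:J}, the identity $\Q_M\otimes\sG\to\sG$ factors through a map $\sI\otimes\sG\to\sG$ on $[M/\sP]$. Cup product therefore factors through a $\Lambda$-linear map
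\[
Rh_*\sI\otimes Rh_*\sG\longrightarrow Rh_*\sG .
\]
By Lemma~\ref{lem:slope}, the filtered module $\tau_\bullet Rh_*\sI\otimes\ptau_{\leq\bullet}Rh_*\sG$ has slope $\leq0$, and $\ptau_{\leq\bullet}Rh_*\sG$ has coslope $\geq0$. Apply Proposition~\ref{prop:lift} and compose with $\tau_iK\to\tau_iRh_*\sI$.
\end{proof}

\section{Multiplicativity over open subsets of the base}\label{sec:local}

Let $Y\subset B$ be the image of the closed set of Higgs bundles with at least three stable summands, counted with multiplicity. Put $B^\circ=B\smallsetminus Y$. If $m\leq2$, then $B^\circ=B$.

If $m\geq3$, then $Y$ is the union of the loci where the characteristic polynomial has three factors of degrees $n_1,n_2,n_3$ divisible by $n_0$. Such a locus has codimension
\[
d_n-d_{n_1}-d_{n_2}-d_{n_3}=(2g-2)(n_1n_2+n_2n_3+n_1n_3)-2 .
\]
The minimum is attained at $(n_0,n-2n_0,n_0)$. So $Y$ has codimension $c$, as defined in \eqref{eq:c}.

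We will use the cosupport condition in the following form. If $A\subset V$ is closed analytic of codimension at least $s$, then
\begin{equation}\label{eq:cosupp}
H^k_A(V,\tau_{>r}K)=0\qquad\text{for }k\leq r+s .
\end{equation}

\subsection{Purity along the strictly semistable locus}

The two local models that occur over $B^\circ$ are those of the rank-two character varieties, whose intersection cohomology was computed by Mauri \cite{Mau}. We need only the following statement.

\begin{proposition}\label{prop:J}
Over $B^\circ$, the following hold on $[M/\sP]$.
\begin{enumerate}
\item[(i)] The product $\sJ\otimes\sJ\to\Q_M$ is zero.
\item[(ii)] We have $\sJ\simeq\bigoplus_{q\leq2d-1}\sG_q[-q-1]$, with $\sG_q$ admissible, perverse and pure.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $B^\circ$, each connected component of $Z$ is homeomorphic either to a smooth variety of pairs $(E_1,E_2)$ of stable Higgs bundles, or to its quotient by the exchange of the factors. So $Z$ is rationally smooth, and $\Q_Z$ is pure of weight zero. The map $\sJ\to\Q_Z$ then vanishes by \eqref{eq:orth}. The product in (i) factors through $\sJ\otimes\sJ\to\sJ\otimes\Q_M=\sJ\otimes\Q_Z$, so it is zero.

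For (ii), we first show that $\sI|_Z$ has weights $\geq0$. Near $E_1\oplus E_2$ with $E_1\not\simeq E_2$, the space $Z$ is smooth and $\sI|_Z$ is locally constant with pure stalks. Its costalks there are pure as well.

It remains to treat a point $E_0^{\oplus2}$. Put $s=d_{n/2}$. The transversal cone is
\[
X=\mu^{-1}(0)/\!/\PGL_2,\qquad\mu^{-1}(0)\subset\mathfrak{sl}_2\otimes\CC^{2s},
\]
and it meets $Z$ in $X_Z=\CC^{2s}/\pm1$. The cone transversal to $X_Z\smallsetminus0$ is $\sN_e$ with $e=2s-2$. The nontrivial loop in $X_Z\smallsetminus0\simeq\R\mathbb P^{4s-1}$ exchanges the two summands, so it sends $\xi$ to $-\xi$. By \eqref{eq:cone}, the space $H^*(X_Z\smallsetminus0,\sI)$ is spanned by two kinds of classes:
\begin{itemize}
\item the classes $\xi^{2j}$ with $4j\leq2e-4$;
\item their products with a generator of $H^{4s-1}(\CC^{2s}\smallsetminus0)$, whose weight exceeds their degree by one.
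\end{itemize}

Let $\beta\in H^4(X\smallsetminus X_Z)$ be the second Chern class of the adjoint bundle of the $\PGL_2$-torsor. Its restriction to $\sN_e\smallsetminus0$ is $-\xi^2$. For $4j<2e-2=\operatorname{codim}X_Z$, we have $IH^{4j}(X)=H^{4j}(X\smallsetminus X_Z)$. So the powers of $\beta$ show that the classes of the first kind come from $IH^*(X)=H^*(X_Z,\sI)$. The exact sequence
\[
IH^{k-1}(X)\to H^{k-1}(X_Z\smallsetminus0,\sI)\to H^k_{\{0\}}(X_Z,\sI|_{X_Z})\to IH^k(X)
\]
now shows that its third term is pure of weight $k$. Hence $\sI|_Z$ has weights $\geq0$.

The complex $\sJ[1]$ is the cone of $\Q_Z\to\sI|_Z$, so it has weights $\geq0$. It also has weights $\leq0$, and is therefore pure. The support condition for $\mathrm{IC}_M$ places it in $\pD^{\leq2d-1}$. This proves (ii).
\end{proof}

\subsection{Compatibility with perverse truncation}

\begin{theorem}\label{thm:local}
The factorization \eqref{eq:sheaf} holds over $B^\circ$. The inclusion \eqref{eq:range} holds for every open $V\subset B$.
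\end{theorem}

\begin{proof}
We work over $B^\circ$ in the first two steps.

\smallskip\noindent\textbf{Step 1. A filtered module structure on $K$.}
Put $K^0=Rh_*\sI$ and
\[
K^1=Rh_*\sJ=\bigoplus_qK^{1,q},\qquad K^{1,q}=Rh_*\sG_q[-q-1].
\]
Set $\epsilon_q=d-1-\lfloor q/2\rfloor$, which is nonnegative since $q\leq2d-1$. Define filtered modules by
\[
K^0_r=\tau_rK^0,\qquad
K^{1,q}_r=\tau_{r-\epsilon_q}K^{1,q}=\bigl(\ptau_{\leq r-\lceil q/2\rceil}Rh_*\sG_q\bigr)[-q-1],
\]
and $K^1_\bullet=\bigoplus_qK^{1,q}_\bullet$. By Lemma~\ref{lem:slope}, $K^0_\bullet$ has slope $\leq0$ and coslope $\geq0$. Likewise $K^{1,q}_\bullet$ has slope $\leq w_q$ and coslope $\geq w_q$, where
\[
w_q=q+1-2\lceil q/2\rceil\in\{0,1\}.
\]
Thus $K^1_\bullet[1]$ has coslope $\geq-1$. Proposition~\ref{prop:lift} lifts the connecting map of \eqref{eq:J} to a map $K^0_\bullet\to K^1_\bullet[1]$. Let $K_\bullet$ be its fiber. It has colimit $K$, slope $\leq1$ and coslope $\geq0$.

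By the decomposition theorem, we can choose splittings of complexes
\[
\tau_rK^{1,q}=K^{1,q}_r\oplus R^q_r .
\]
Put $R_r=\bigoplus_qR^q_r$. The source of $K_r\oplus R_r\to K$ lies in $\pD^{\leq r+d}$, and its cone is an extension of $\tau_{>r}K^0$ by $\tau_{>r}K^1$. Consequently
\begin{equation}\label{eq:split}
\tau_rK\simeq K_r\oplus R_r,
\end{equation}
compatibly with the maps to $K$.

\smallskip\noindent\textbf{Step 2. Products of the summands.}
Cup product vanishes on $R_i\otimes R_j$ by Proposition~\ref{prop:J}(i).

On $K\otimes K^{1,q}$, cup product factors through the $\Lambda$-linear action $K\otimes K^{1,q}\to K^{1,q}$. Its source has slope $\leq w_q+1$ and its target has coslope $\geq w_q$, so it lifts to filtered modules. It therefore sends $K_i\otimes\tau_jK^{1,q}=K_i\otimes K^{1,q}_{j+\epsilon_q}$ to $K^{1,q}_{i+j+\epsilon_q}=\tau_{i+j}K^{1,q}$. This treats $K_i\otimes R_j$, and $R_i\otimes K_j$ is symmetric.

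Finally, let $N_\bullet$ be the cone of $K^1_\bullet\otimes K^1_\bullet\to K_\bullet\otimes K_\bullet$. It is an iterated extension of $K^0_\bullet\otimes K^0_\bullet$, $K^0_\bullet\otimes K^1_\bullet$ and $K^1_\bullet\otimes K^0_\bullet$, so it has slope $\leq1$. By Proposition~\ref{prop:J}(i), cup product factors through a $\Lambda$-linear map $N\to K$. Proposition~\ref{prop:lift} lifts this map to $N_\bullet\to K_\bullet$. Hence cup product sends $K_i\otimes K_j$ to $K_{i+j}$. Together with \eqref{eq:split}, this proves \eqref{eq:sheaf} over $B^\circ$.

\smallskip\noindent\textbf{Step 3. Arbitrary open sets.}
Let $x\in P_iH^a(M_V)$ and $y\in P_jH^b(M_V)$, and put $r=\max(i+j,a+b-c)$. By Step~2, the image of $x\cup y$ in $H^{a+b}(V,\tau_{>r}K)$ vanishes on $V\cap B^\circ$. It thus comes from $H^{a+b}_{Y\cap V}(V,\tau_{>r}K)$, which is zero by \eqref{eq:cosupp}.
\end{proof}

\subsection{Higgs bundles with three summands}

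The local model used below is a hypertoric cone. See \cite{MM} for the role of these cones in the Hitchin system.

\begin{theorem}\label{thm:sharp}
Assume $m\geq3$ and $(g,n)\neq(2,3)$. Define $i$ by $2i=6-c-(2g-2)n_0^2$. There are an open set $V\subset B$ and two classes in $P_iH^3(M_V)$ whose product does not lie in $P_{5-c}H^6(M_V)$.
\end{theorem}

\begin{proof}
Take $(n_1,n_2,n_3)=(n_0,n-2n_0,n_0)$, and put
\[
e=(2g-2)n_1n_2,\qquad e'=(2g-2)n_0^2,\qquad c'=e+e'-1 .
\]
Then $c=2e+e'-2$ and $i=3-c'$. The hypothesis on $(g,n)$ says that $e\geq4$. Hence
\begin{equation}\label{eq:gap}
c-c'=e-1\geq3 .
\end{equation}

\smallskip\noindent\textbf{Step 1. A neighborhood in the base.}
Fix a Whitney stratification of $B$ adapted to $h(Z)$, $Y$ and the truncations of $K$. Let $t$ be a general point of the component of $Y$ of type $(n_1,n_2,n_3)$. Its spectral curve has three distinct integral components $C_1,C_2,C_3$, and near $t$ the set $Y$ is a stratum of codimension $c$. Choose an affine linear function $\ell$ whose zero set passes through $t$ transversally to $Y$. Let $U$ be a sufficiently small ball around $t$.

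Choose sections $p_1,p_2,p_3$ of the spectral family over $U$ through general points of $C_1,C_2,C_3$. Multiplication of monic polynomials is a finite map, so any factorization over $U$ is close to a factorization of $t$. Each irreducible component of a spectral curve over $U$ therefore contains some $p_k$.

Let $Y_k\subset U$ be the closed set where the component through $p_k$ contains no other section. Let $Z_k\subset h^{-1}(Y_k)$ be the closed set of Higgs bundles with a stable summand supported on that component. Then $Z\cap M_U=Z_1\cup Z_2\cup Z_3$. Any two of the $Y_k$ meet in $Y\cap U$, and any two of the $Z_k$ meet in the locus with three summands. The sets $Y_1$ and $Y_3$ have codimension $c'$, while $Y_2$ has codimension $2e-1\geq c'$. Also $\dim Z_k=2\dim Y_k$.

\smallskip\noindent\textbf{Step 2. Two classes with nonzero product.}
The restriction of the universal spectral sheaf to $p_k$ is a line bundle $F_k$ on the moduli stack over $U$. Away from $Z_1\cup Z_2$, the points $p_1$ and $p_2$ lie on the same stable summand, so automorphisms of polystable objects act trivially on $F_1\otimes F_2^{-1}$. This line bundle therefore descends to $M_U\smallsetminus(Z_1\cup Z_2)$. Likewise $F_2\otimes F_3^{-1}$ descends to $M_U\smallsetminus(Z_2\cup Z_3)$. The coboundaries of their Chern classes are elements
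\[
x\in H^3_{Z_1\cup Z_2}(M_U),\qquad y\in H^3_{Z_2\cup Z_3}(M_U),
\]
and $x\cup y\in H^6_{Z_2}(M_U)$.

Choose a point $E_1\oplus E_2\oplus E_3$ of $M_t$, with $E_k$ given by a line bundle of suitable degree on $C_k$. Its transversal cone has coordinates $u_{kl}\in\operatorname{Ext}^1(E_k,E_l)$ for $k\neq l$. The equations are signed sums of the pairings $\langle u_{kl},u_{lk}\rangle$. Use dual bases on the dual spaces. Since $e\geq4$, we can send $(v,w)\in\CC^2\times\CC^2$ to
\[
u_{12}=(v,0,0),\quad u_{21}=(0,\bar v,0),\quad u_{23}=(w,0,0),\quad u_{32}=(0,\bar w,0),\quad u_{13}=u_{31}=0,
\]
where $\CC^e=\CC^2\oplus\CC^2\oplus\CC^{e-4}$. All pairings vanish, and the map is equivariant for the compact torus $U(1)^3$. Near the origin, it induces a continuous map
\[
\varphi:\R^3\times\R^3=\CC^2/U(1)\times\CC^2/U(1)\longrightarrow M_U .
\]
We have $\varphi^{-1}(Z_1)=\{v=0\}$, $\varphi^{-1}(Z_3)=\{w=0\}$ and $\varphi^{-1}(Z_2)=\{0\}$. The torus acts on $F_k$ through its $k$-th coordinate. So the two descended line bundles pull back to the Hopf bundles on the two copies of $\R^3\smallsetminus0$. It follows that $\varphi^*(x\cup y)$ generates $H^6_{\{0\}}(\R^6)$, and $x\cup y\neq0$.

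Next we enlarge the supports. By Lemma~\ref{lem:half}, the set $h^{-1}(Y_2)\smallsetminus Z_2$ meets the stable locus in codimension at least $2e-1$. It meets $Z_1$ and $Z_3$ only over $Y$, hence in codimension at least $c-c'\geq3$ inside them. The $!$-restrictions of $\Q_M$ to the strata are locally constant and lie in nonnegative degrees. So the cohomology of $M_U\smallsetminus Z_2$ with supports in this set vanishes below degree six, and
\[
H^6_{Z_2}(M_U)\longrightarrow H^6_{h^{-1}(Y_2)}(M_U)=H^6_{Y_2}(U,K)
\]
is injective. From now on we regard
\[
x\in H^3_{Y_1\cup Y_2}(U,K),\qquad y\in H^3_{Y_2\cup Y_3}(U,K),\qquad 0\neq x\cup y\in H^6_{Y_2}(U,K).
\]

\smallskip\noindent\textbf{Step 3. Perverse degrees.}
By \eqref{eq:cosupp}, both $x$ and $y$ lift to classes with the same supports and with coefficients in $\tau_{3-c'}K=\tau_iK$.

Put $N=\tau_{5-c}K|_U$. We claim that $N$ is supported on $Y_2$. If a morphism $f$ has fibers of dimension $\leq s$, then $Rf_*[-s]$ is left $t$-exact \cite[4.2.4]{BBD}. The direct image from the stable locus thus lies in $\pD^{\geq d}$. Over $U\smallsetminus Y_2$, the remaining strata are $Z_1$ and $Z_3$. They are smooth of dimension $2(d-c')$, with fibers of dimension $\leq d-c'$. By \eqref{eq:cone}, the $!$-restriction of $\Q_M$ to them lies in degrees $\geq3$. So they contribute to $\pD^{\geq d+3-c'}$. By \eqref{eq:gap} we have $5-c<3-c'\leq0$, and the claim follows.

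Since $t$ lies on a stratum of dimension $d-c$, the stalk $N_t$ lies in degrees $\leq5$.

\smallskip\noindent\textbf{Step 4. Passage to an open set.}
Let $\theta_1$ and $\theta_2$ be the degree-one Thom classes of $\{\operatorname{Re}\ell=0\}$ and $\{\operatorname{Im}\ell=0\}$ in $U$. Put
\[
A_1=(Y_1\cup Y_2)\cap\{\operatorname{Re}\ell=0\},\quad
A_2=(Y_2\cup Y_3)\cap\{\operatorname{Im}\ell=0\},\quad
V=U\smallsetminus(A_1\cup A_2).
\]
Then $A:=A_1\cap A_2=Y_2\cap\{\ell=0\}$. The hyperplane $\{\ell=0\}$ is transversal to all strata in the small ball $U$. Multiplication by $\theta_1\theta_2$ therefore gives isomorphisms
\[
H^6_{Y_2}(U,K)\simeq H^8_A(U,K),\qquad H^6_{Y_2}(U,N)\simeq H^8_A(U,N).
\]
By Step~3, the second pair of groups equals $H^6(N_t)=0$.

The classes $\theta_k$ vanish in $H^1(U)$. Applying this to the lifts of Step~3, we find
\[
\tilde x\in P_iH^3(U\smallsetminus A_1,K),\qquad\tilde y\in P_iH^3(U\smallsetminus A_2,K)
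\]
with coboundaries $x\theta_1\in H^4_{A_1}(U,K)$ and $y\theta_2\in H^4_{A_2}(U,K)$. The Mayer--Vietoris map followed by the coboundary,
\[
H^6(V,K)\longrightarrow H^7(U\smallsetminus A,K)\longrightarrow H^8_A(U,K),
\]
sends $\tilde x\cup\tilde y$ to $\pm(x\cup y)\theta_1\theta_2\neq0$. This composite is natural in the coefficient complex, and its target is zero for $N$. Hence $\tilde x\cup\tilde y$ does not come from $H^6(V,N)$. That is, $\tilde x\cup\tilde y\notin P_{5-c}H^6(M_V)$.
\end{proof}

Since $\max(2i,6-(c+1))=5-c$, this proves Theorem~\ref{intro:local}(ii). A factorization \eqref{eq:sheaf} over $B$ would give multiplicativity over every open set, so the last assertion of Theorem~\ref{intro:local} also follows.

\section{Multiplicativity of the perverse filtration}\label{sec:global}

We now take $V=B$. Scaling the Higgs field preserves the strata of $M$ and contracts $B$ to the origin. Call a complex of mixed Hodge modules on $B$ \emph{conic} if its cohomology sheaves are locally constant along the orbits of this action. Direct images of admissible complexes are conic, and so are perverse truncations and cones of conic complexes. The cohomology of a conic complex equals its stalk at the origin. So on conic complexes, $R\Gamma(B,-)$ preserves both upper and lower bounds on weights. We write $H^a(N)$ for $H^a(B,N)$.

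\begin{proposition}\label{prop:square}
The group $H^a(M)$ has weights $\leq a$, and $I^a=W_{a-1}H^a(M)$. If $m\leq2$, then $I^*\cup I^*=0$.
\end{proposition}

\begin{proof}
The first two assertions are known \cite[Subsection~2.3]{Mau}. They hold because $I^a$ is the image of $H^a(M,\sJ)$, which has weights $\leq a-1$, while $IH^a(M)$ is pure of weight $a$. If $m\leq2$, then $B^\circ=B$, and the last assertion follows from Proposition~\ref{prop:J}(i).
\end{proof}

The steps of the perverse filtration are mixed Hodge substructures. We give $\gr^W$ the induced filtration.

\begin{lemma}\label{lem:strict}
Let $N'\to N\to N''$ be a triangle of conic complexes.
\begin{enumerate}
\item[(i)] If $N''$ has weights $\geq1$, then $P_k\gr^W_aH^a(N')\to P_k\gr^W_aH^a(N)$ is surjective.
\item[(ii)] If $N''$ has weights $\leq0$, then a class in $\gr^W_aH^a(N')$ lies in $P_k$ whenever its image in $\gr^W_aH^a(N)$ does.
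\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the cones of $\tau_kN'\to\tau_kN$ and $\tau_{>k}N'\to\tau_{>k}N$. There is a triangle $C\to N''\to C'$. For $q<k+d$, the map $\pH^qC\to\pH^qN''$ is an isomorphism. For $q=k+d$, it is the inclusion of the cokernel of $\pH^qN'\to\pH^qN$. For $q>k+d$, its source is zero. So $\pH^qC$ is a subobject of $\pH^qN''$ with quotient $\pH^qC'$, and both $C$ and $C'$ satisfy the weight bounds of $N''$.

In case (i), $H^a(C)$ has weights $\geq a+1$. Hence $\gr^W_aH^a(\tau_kN')\to\gr^W_aH^a(\tau_kN)$ is surjective. In case (ii), $H^{a-1}(C')$ has weights $\leq a-1$. Hence $\gr^W_aH^a(\tau_{>k}N')\to\gr^W_aH^a(\tau_{>k}N)$ is injective.
\end{proof}

\begin{proposition}\label{prop:topweight}
Let $\sF$ be admissible. For all $i,j,a,b,w$,
\[
P_i\gr^W_aH^a(M)\cup P_j\gr^W_wH^b(M,\sF)\subseteq P_{i+j}\gr^W_{a+w}H^{a+b}(M,\sF).
\]
\end{proposition}

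\begin{proof}
Let $x$ and $y$ lie in the two factors on the left. After shifting $\sF$, we may assume that $w=b$. Repeated use of Lemma~\ref{lem:trunc} gives a map $\sF'\to\sF$ of admissible complexes, where $\sF'$ has weights $\leq0$ and the cone has weights $\geq1$. By Lemma~\ref{lem:strict}(i), $y$ lifts to a class $y'\in P_j\gr^W_bH^b(M,\sF')$.

One more use of Lemma~\ref{lem:trunc} gives a map $\sF'\to\sC$, where $\sC$ is pure of weight zero and the cone has weights $\leq0$. Both maps commute with multiplication by $H^*(M)$. By Corollary~\ref{cor:pure}, the image of $x\cup y'$ in $H^{a+b}(M,\sC)$ lies in $P_{i+j}$. The class $x\cup y'$ has weight and degree $a+b$, so Lemma~\ref{lem:strict}(ii) places it in $P_{i+j}$. Its image $x\cup y$ then lies in $P_{i+j}$ as well.
\end{proof}

\begin{theorem}\label{thm:global}
For every $n\geq2$ and every $L$,
\begin{align*}
P_iH^a(M)\cup P_jH^b(M)&\subseteq P_{i+j}H^{a+b}(M)+I^a\cup I^b,\\
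P_iH^a(M)\cup P_jIH^b(M)&\subseteq P_{i+j}IH^{a+b}(M).
\end{align*}
If $\gcd(n,\deg L)\leq2$, the perverse filtration on $H^*(M)$ is multiplicative.
\end{theorem}

\begin{proof}
The second inclusion is Corollary~\ref{cor:pure} for $\sG=\sI$.

For the first, we may extend scalars to $\CC$. Deligne's splitting of mixed Hodge structures is functorial and compatible with tensor products. It therefore identifies the ring $H^*(M,\CC)$ with $\gr^WH^*(M,\CC)$, preserving $P_\bullet$. By Proposition~\ref{prop:square}, this gives
\[
P_iH^a(M,\CC)=P_i\gr^W_aH^a(M,\CC)\oplus\bigl(P_iH^a(M,\CC)\cap I^a_{\CC}\bigr),
\]
and likewise for $P_jH^b(M,\CC)$. By Proposition~\ref{prop:topweight} for $\sF=\Q_M$, a product lies in $P_{i+j}$ as soon as one factor belongs to the first summand. The remaining products lie in $I^a_{\CC}\cup I^b_{\CC}$. If $m\leq2$, they vanish by Proposition~\ref{prop:square}.
\end{proof}

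\end{document}
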